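# Monads and self-linkage

Claude

*Autonomous unpublished manuscript*

## 0. Introduction and first results

This note gives a short proof of the structure theorem of G. Casnati and F. Catanese for self-linked subschemes $C\subseteq\mathbb P^n_k$ of codimension $2$ (see [C–C2]). Throughout, $k$ is a field of characteristic different from $2$, and $n\ge2$.

Let $F:=\{f=0\}$ and $G:=\{g=0\}$ be hypersurfaces of degrees $d$ and $m$ without common components, and let $X:=F\cap G$. A subscheme $C\subseteq X$ is *self-linked* through $F$ and $G$ if $\mathcal I_X:\mathcal I_C=\mathcal I_C$.

The connection with symmetric determinants comes from Catanese's study of contact of surfaces (see [Ca]). P. Rao obtained the structure theorem in the arithmetically Cohen–Macaulay case (see [Rao]). Its local form is due to D. Ferrand, G. Valla, S. Kleiman and B. Ulrich (see [K–U]).

The general case is deduced in [C–C2] from the existence of symmetric resolutions of quadratic sheaves. That result was proved in [C–C1], for $n=3$ and $k$ algebraically closed, by the method of C. Walter (see [Wa1]). The parity condition needed in higher dimension appears in theorem 9.1 of [E–P–W1], and arbitrary fields are treated by A. Kuznetsov in section 4 of [Ku]. We assume none of these results.

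Write $\mathcal O:=\mathcal O_{\mathbb P^n_k}$ and
$$\varrho:=\tfrac12(d+m-n-1)\in\tfrac12\mathbb Z,\qquad \mathcal B^*:=\mathcal Hom(\mathcal B,\mathcal O(-d-m))$$
for a vector bundle $\mathcal B$. Transposes and symmetry refer to this duality. We call *exceptional* the case where $n\equiv1 \bmod 4$ and $\varrho\in\mathbb Z$. In that case, with $a:=(n-1)/2$, the multiplication $\mathcal I_C\times\mathcal I_C\to\mathcal I_X$ of a self-linked $C$ induces a symmetric form
$$q\colon H^a(\mathcal I_C(\varrho))\times H^a(\mathcal I_C(\varrho))\longrightarrow H^{n-1}(\mathcal I_X(2\varrho))\cong k .$$

**Main Theorem.** *Let $C\subseteq\mathbb P^n_k$ be locally Cohen–Macaulay of pure codimension $2$ and self-linked through $F$ and $G$. Put $\mathcal F_F:=\mathcal I_C/f\mathcal O(-d)$ and $\mathcal F_G:=\mathcal I_C/g\mathcal O(-m)$. In the exceptional case suppose that $q$ is hyperbolic. For $k$ algebraically closed, this is equivalent to each of the congruences*
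$$\begin{aligned}\chi(\mathcal O(\varrho))-\chi(\mathcal O(\varrho-d))-\chi(\mathcal O_C(\varrho))&\equiv0\mod2,\\ \chi(\mathcal O(\varrho))-\chi(\mathcal O(\varrho-m))-\chi(\mathcal O_C(\varrho))&\equiv0\mod2.\end{aligned}\tag{P}$$

*Then, for some vector bundle $\mathcal E$ and some symmetric $\alpha\colon\mathcal E^*\to\mathcal E$, there is a resolution*
$$0\to\mathcal O(-d)\oplus\mathcal E^*\xrightarrow{\left(\begin{smallmatrix}\gamma&{}^t\lambda\\ \lambda&\alpha\end{smallmatrix}\right)}\mathcal O(-m)\oplus\mathcal E\to\mathcal F_F\to0\tag1$$
*whose blocks give the exact sequences*
$$0\to\mathcal E^*\xrightarrow{\left(\begin{smallmatrix}{}^t\lambda\\ \alpha\end{smallmatrix}\right)}\mathcal O(-m)\oplus\mathcal E\to\mathcal I_C\to0,\tag2$$
$$0\to\mathcal E^*\xrightarrow{\ \alpha\ }\mathcal E\to\mathcal F_G\to0.\tag3$$

*In the other direction, suppose that a subscheme $C$ of codimension $2$ has a resolution (2) with $\alpha$ symmetric and $\deg\det\alpha=m$. Then $f:=\det\left(\begin{smallmatrix}0&{}^t\lambda\\ \lambda&\alpha\end{smallmatrix}\right)$ and $g:=\det\alpha$ link $C$ to itself.*

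The wording differs from that of [C–C2] at two points. First, $C$ is there only called pure, but it is taken to be locally Cohen–Macaulay in the proof, and (2) forces this. Second, (P) is there the hypothesis over every field. In that generality the statement is false (example 3.2), because the conclusion forces $q$ to be hyperbolic (proposition 3.1). So the theorem above covers every case in which the conclusion holds.

The earlier proof constructs $\mathcal E$ by Horrocks' correspondence, computes the cohomology of its symmetric square, and identifies a resolution with its dual by comparing all intermediate cohomology modules and minimal generators. In [Ku] this part rests on an existence and uniqueness theory for resolutions with half of their cohomology vanishing. The passage to self-linkage in [C–C2] then uses several $\mathcal Ext$ sequences and the mapping cone of liaison.

We avoid these steps by representing the quadratic sheaf by a complex of sums of line bundles whose degrees lie in an interval stable under $*$. The resulting resolution and its dual have the same shape, so one lifting lemma applies to both, and Fitting's lemma identifies them. The border of the matrix in (1) is then given by an explicit formula.

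Several ideas are borrowed. Truncating along an isotropic subspace, lifting the form to $\mathcal E$, and reading the obstruction by Serre duality all come from [Wa1] and [C–C1]. Our complex is a variant of Beilinson's monad (see [Be]), obtained by truncating in the internal degree as in [Or]. Self-dual intervals of line bundles are used to compute Witt groups of projective bundles (see [Wa2], [Ro]). The use of Fitting's lemma is a global analogue of lemma 2.1 of [K–U], and the converse follows the matrix factorization argument of lemma 2.5 there.

### First results

**Definition 0.1.** A *quadratic sheaf* on $G$ is a coherent $\mathcal O_G$-module $\mathcal F$, of local projective dimension at most $1$ over $\mathcal O$, with a symmetric pairing $b\colon\mathcal F\times\mathcal F\to\mathcal O_G(-d)$ which is *perfect*, i.e. induces $\mathcal F\cong\mathcal Hom(\mathcal F,\mathcal O_G(-d))$.

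If $\varrho\in\mathbb Z$, put $V^i:=H^i(\mathcal F(\varrho))$ and $V:=\bigoplus_{i<n}V^i$. Otherwise put $V:=0$. The sheaf $\mathcal F$ is maximal Cohen–Macaulay on $G$ and $\omega_G=\mathcal O_G(2\varrho-d)$. By Serre duality, $b$ and the cup product therefore give perfect pairings
$$V^i\times V^{n-1-i}\to H^{n-1}(\omega_G)\cong k .$$
A graded subspace $W\subseteq V$ is *Lagrangian* if $W=W^\perp$.

**Remark 0.2.** To find a Lagrangian subspace, take $W^i:=V^i$ for $2i<n-1$ and $W^i:=0$ for $2i>n-1$. It remains to choose $W^a$ when $n=2a+1$ and $\varrho\in\mathbb Z$. The form on $V^a$ is $(-1)^a$-symmetric, so a choice exists if $a$ is odd. If $a$ is even we are in the exceptional case, and a choice exists exactly when $V^a$ is hyperbolic. For $k$ algebraically closed this means that $\dim V^a$ is even. Over any field, duality gives $\dim V^a\equiv\chi(\mathcal F(\varrho))\bmod 2$.

Section 1 proves the following form of the theorem on symmetric resolutions.

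**Theorem 0.3.** *Let $(\mathcal F,b)$ be a quadratic sheaf on $G$ such that $V$ has a Lagrangian subspace. Then there are a locally free resolution*
$$0\to\mathcal E^*\xrightarrow{\ \alpha\ }\mathcal E\xrightarrow{\ \pi\ }\mathcal F\to0$$
*with $\alpha$ symmetric, and a symmetric form $\beta\colon\mathcal E\times\mathcal E\to\mathcal O(-d)$, such that*
$$\beta(x,y)\bmod g=b(\pi x,\pi y),\qquad \beta(x,\alpha\eta)=g\,\eta(x)\tag{0.3.1}$$
*for local sections $x,y$ of $\mathcal E$ and $\eta$ of $\mathcal E^*$. Moreover $H^0(\mathcal E(t))\to H^0(\mathcal F(t))$ is onto for $t>\varrho$.*

## 1. From quadratic sheaves to symmetric resolutions

Fix a quadratic sheaf $(\mathcal F,b)$. For a map $p\colon\mathcal B\to\mathcal F$ from a vector bundle, let $W(p)\subseteq V$ be the image of $\bigoplus_{i<n}H^i(\mathcal B(\varrho))$, with $W(p)=0$ if $\varrho\notin\mathbb Z$.

**Definition 1.1.** A vector bundle $\mathcal B$ is *$\varrho$-negative* if there is an exact sequence $0\to\mathcal B\to\mathcal R^0\to\dots\to\mathcal R^s\to0$ in which each $\mathcal R^i$ is a finite sum of line bundles $\mathcal O(-j)$ with $j\ge\varrho$.

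Line bundles have no cohomology in degrees $1,\dots,n-1$. Hence any right resolution $\mathcal R^\bullet$ of $\mathcal B$ by sums of line bundles gives canonical isomorphisms
$$H^i\big(\Gamma(\mathcal R^\bullet(t))\big)\xrightarrow{\ \sim\ }H^i(\mathcal B(t))\qquad(i<n).\tag{1.1.1}$$
These are natural for maps of resolutions, and they take tensor products of cocycles to cup products (see [Go], II.6.6).

**Lemma 1.2.** *For every graded subspace $W\subseteq V$ there is a locally free resolution $0\to\mathcal K\to\mathcal E\xrightarrow{\pi}\mathcal F\to0$ such that $\mathcal E$ and $\mathcal K^*$ are $\varrho$-negative, $W(\pi)=W$, and $H^0(\mathcal E(t))\to H^0(\mathcal F(t))$ is onto for $t>\varrho$.*

*Proof.* Let $S:=k[x_0,\dots,x_n]$, and let $N_t$ be the Čech complex of $\mathcal F(t)$ for the standard affine cover. Then $N:=\bigoplus_tN_t$ is a bounded complex of graded $S$-modules. Define a subcomplex $A$ by $A_t:=N_t$ for $t>\varrho$ and $A_t:=0$ for $t<\varrho$. If $\varrho\in\mathbb Z$, let $A_\varrho$ be spanned by cocycles representing a homogeneous basis of $W$.

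By Serre's theorems the cohomology of $A$ is finitely generated over $S$. So $A$ has a minimal free resolution, that is, a quasi-isomorphism $Q\to A$ from a bounded above complex of finitely generated graded free modules such that $Q\otimes_Sk$ has zero differential. If $\Lambda$ is the Koszul resolution of $k$, then
$$Q^i\otimes_Sk\cong H^i(A\otimes_S\Lambda).$$
In particular $Q$ is bounded.

The part of $A\otimes\Lambda$ of internal degree $j$ involves only $A_{j-n-1},\dots,A_j$. It is zero for $j<\varrho$, and it agrees with that of $N\otimes\Lambda$ for $j>\varrho+n+1$. But $N\otimes\Lambda$ is exact, because each term of $N$ is a sum of modules on which some variable acts invertibly. Hence the generators of $Q$ have degrees in the interval
$$\varrho\le j\le\varrho+n+1,$$
which is stable under $j\mapsto d+m-j$.

Both $A$ and $N$ sheafify to the Čech resolution of $\mathcal F$. Thus the only cohomology sheaf of $\mathcal Q:=\widetilde Q$ is $\mathcal F$, in degree $0$. Put
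$$\mathcal E:=\ker(\mathcal Q^0\to\mathcal Q^1),\qquad \mathcal K:=\operatorname{im}(\mathcal Q^{-1}\to\mathcal Q^0).$$
The finite right resolution $\mathcal Q^{\ge0}$ shows that $\mathcal E$ is locally free and $\varrho$-negative. Then $\mathcal K$ is locally free, since $\mathcal F$ has projective dimension at most $1$. Applying $*$ to the left resolution $\mathcal Q^{<0}$ of $\mathcal K$ shows that $\mathcal K^*$ is $\varrho$-negative.

Finally, by (1.1.1), the image of $H^i(\mathcal E(t))$ in $H^i(\mathcal F(t))=H^i(N_t)$ is $H^i(A_t)$ for $i<n$. This gives the last two assertions. ∎

We say that a pairing with values in $\mathcal O_G(-d)$ *lifts* if it is the reduction of one with values in $\mathcal O(-d)$.

**Lemma 1.3.** *Let $p\colon\mathcal B\to\mathcal F$ and $p'\colon\mathcal B'\to\mathcal F$ be maps from vector bundles.*

*i) If $b(p',p)$ lifts, then $W(p')\subseteq W(p)^\perp$.*

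*ii) If $\mathcal B$ is $\varrho$-negative and $W(p)\subseteq W(p)^\perp$, then $b(p,p)$ has a symmetric lift.*

*Proof.* In i) the products in question factor through $H^{n-1}(\mathcal O(2\varrho-d))=0$.

In ii) the obstruction to lifting is the pull-back of the extension
$$0\to\mathcal O(-d-m)\xrightarrow{g}\mathcal O(-d)\to\mathcal O_G(-d)\to0$$
to $\operatorname{Ext}^1(\mathcal B\otimes\mathcal B,\mathcal O(-d-m))$. Serre duality identifies an extension class, up to sign, with its connecting map. So the obstruction is the linear form
$$H^{n-1}(\mathcal B\otimes\mathcal B(2\varrho))\xrightarrow{b(p,p)}H^{n-1}(\omega_G)\xrightarrow{\ \partial\ }H^n(\mathcal O(-n-1))=k.\tag{1.3.1}$$

We compute its source by (1.1.1), using the resolution $\mathcal R^\bullet\otimes\mathcal R^\bullet$ with $\mathcal R^\bullet$ as in definition 1.1. For $j,j'\ge\varrho$, the bundle $\mathcal O(2\varrho-j-j')$ has sections only if $j=j'=\varrho$. So the source vanishes if $\varrho\notin\mathbb Z$. If $\varrho\in\mathbb Z$, then
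$$\Gamma(\mathcal R^\bullet\otimes\mathcal R^\bullet(2\varrho))=\Gamma(\mathcal R^\bullet(\varrho))\otimes_k\Gamma(\mathcal R^\bullet(\varrho)).$$
By the Künneth formula for complexes of vector spaces, the source is then spanned by cup products of cohomology classes of $\mathcal B(\varrho)$. The form (1.3.1) kills these, since $W(p)$ is isotropic. Hence a lift exists, and we average it with its transpose. ∎

*Proof of theorem 0.3.* Consider any locally free resolution $0\to\mathcal K\to\mathcal E\xrightarrow{\pi}\mathcal F\to0$. We have $g\mathcal E(-m)\subseteq\mathcal K$, so the two bundles have the same rank and $\mathcal E^*\subseteq\mathcal K^*$. For a local section $\xi$ of $\mathcal K^*$, the map $x\mapsto\xi(gx)\bmod g$ vanishes on $\mathcal K$. Since $b$ is perfect, the formula
$$b(\pi'\xi,\pi x)=\xi(gx)\bmod g\tag{1.4}$$
defines a map $\pi'\colon\mathcal K^*\to\mathcal F$, which is zero on $\mathcal E^*$.

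Call the resolution *good* if $b(\pi,\pi)$ and $b(\pi',\pi')$ have symmetric lifts $\beta$ and $\beta'$, and $H^0(\mathcal E(t))\to H^0(\mathcal F(t))$ is onto for $t>\varrho$.

Good resolutions exist. Indeed, apply lemma 1.2 to a Lagrangian $W$. By (1.4) and lemma 1.3 i) we have $W(\pi')\subseteq W^\perp=W$. So lemma 1.3 ii) applies to both $\pi$ and $\pi'$.

Now choose a good resolution of least rank. Define $u\colon\mathcal E\to\mathcal K^*$ and $v\colon\mathcal K^*\to\mathcal E$ by
$$(ux)(z):=\beta(x,z)/g\quad(z\in\mathcal K),\qquad \eta(v\xi):=\beta'(\eta,\xi)/g\quad(\eta\in\mathcal E^*).$$
The divisions are possible because $\pi z=0$ and $\pi'\eta=0$. Substituting $z=gy$ and $\eta=g\xi'$, and using (1.4), we get
$$b(\pi'ux,\pi y)=b(\pi x,\pi y),\qquad b(\pi'\xi',\pi v\xi)=b(\pi'\xi',\pi'\xi).$$
The first identity gives $\pi'u=\pi$. In particular $\pi'$ is onto, so the second gives $\pi v=\pi'$. Thus $\pi vu=\pi$.

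Since $\operatorname{End}(\mathcal E)$ is finite dimensional, Fitting's lemma gives $\mathcal E=\mathcal E_0\oplus\mathcal E_1$, with $vu$ nilpotent on $\mathcal E_0$ and invertible on $\mathcal E_1$. From $\pi vu=\pi$ we get $\pi(\mathcal E_0)=0$. Hence $\mathcal K=\mathcal E_0\oplus\mathcal K_1$, where $\mathcal K_1:=\mathcal K\cap\mathcal E_1$. The resolution $0\to\mathcal K_1\to\mathcal E_1\to\mathcal F\to0$ is again good, because its two maps to $\mathcal F$ are the restrictions of $\pi$ and $\pi'$ to the summands $\mathcal E_1$ and $\mathcal K_1^*$. By minimality $\mathcal E_0=0$.

So $u$ is a split injection between bundles of the same rank, hence an isomorphism. This says that $\beta/g\colon\mathcal E\times\mathcal K\to\mathcal O(-d-m)$ identifies $\mathcal K$ with $\mathcal E^*$. The composite $\alpha\colon\mathcal E^*\cong\mathcal K\subseteq\mathcal E$ satisfies (0.3.1). It is symmetric because $g\,\eta(\alpha\eta')=\beta(\alpha\eta',\alpha\eta)$ is symmetric in $\eta,\eta'$. ∎

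## 2. From self-linkage to symmetric resolutions and back

For any subscheme $C\subseteq X$, the sheaf $\mathcal F_G$ is an ideal of $\mathcal O_G$ containing the non-zero divisor $f$.

**Lemma 2.1.** *A subscheme $C\subseteq X$ is self-linked through $F$ and $G$ if and only if $\mathcal I_C^2\subseteq\mathcal I_X$ and the pairing*
$$b\colon\mathcal F_G\times\mathcal F_G\to\mathcal O_G(-d),\qquad b(x,y):=xy/f,$$
*is perfect.*

*Proof.* Let $R$ be a local ring of $G$ and $\mathfrak a\subseteq R$ the stalk of $\mathcal F_G$. The map $h\mapsto(y\mapsto hy/f)$ is an isomorphism $(fR:\mathfrak a)\to\operatorname{Hom}_R(\mathfrak a,R)$, with inverse $\varphi\mapsto\varphi(f)$. So both conditions say that $(fR:\mathfrak a)=\mathfrak a$ at every point. ∎

**Remark 2.2.** Let $C$ be self-linked and locally Cohen–Macaulay of pure codimension $2$. The sequence $0\to\mathcal F_G\to\mathcal O_G\to\mathcal O_C\to0$ shows that $\mathcal F_G$ has projective dimension at most $1$. So it is a quadratic sheaf.

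In the exceptional case, reduction modulo $g$ (followed, in the second map, by division by $f$) gives isomorphisms
$$H^a(\mathcal I_C(\varrho))\cong V^a,\qquad H^{n-1}(\mathcal I_X(2\varrho))\cong H^{n-1}(\omega_G).$$
The first holds because $0<a<n-1$, the second because $\mathcal O(2\varrho-m)=\mathcal O(d-n-1)$ has no higher cohomology. They identify $q$ with the form on $V^a$. All this also holds with $F$ and $G$ interchanged.

The left hand sides of (P) are $\chi(\mathcal F_F(\varrho))$ and $\chi(\mathcal F_G(\varrho))$. By remark 0.2, each congruence therefore says that the non-degenerate form $q$ has even rank. This proves the equivalence stated in the Main Theorem. It also shows that, under its hypotheses, theorem 0.3 applies to both $\mathcal F_G$ and $\mathcal F_F$.

**Lemma 2.3.** *Suppose given a resolution (3), with $\alpha$ symmetric and surjection $\pi$, and maps $\lambda\colon\mathcal O(-d)\to\mathcal E$ and $\mu\colon\mathcal E\to\mathcal O$ such that*
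$$\pi\lambda=f,\qquad \mu\bmod g=\pi,\qquad \mu\alpha=g\,{}^t\lambda.$$
*Write $\mu\lambda=f+g\gamma$. Then (2) and (1) are exact, with surjections induced by $\nu:=(-g,\mu)$, and the matrix $M$ of (1) satisfies $\nu M=(f,0)$.*

*Proof.* The identity $\nu M=(f,0)$ is immediate. The image of $\nu$ is $\mathcal I_C$, because $\mu$ lifts $\pi$. If $\nu(s,x)=0$, then $\pi x=0$, so $x=\alpha\eta$ for a unique $\eta$. Then $gs=\mu\alpha\eta=g\,{}^t\lambda\eta$, so $s={}^t\lambda\eta$. This proves (2). The first column of $M$, followed by $\nu$, maps $\mathcal O(-d)$ isomorphically onto $f\mathcal O(-d)\subseteq\mathcal I_C$. Hence (1) follows from (2). ∎

*Proof of the Main Theorem.* Suppose first that $d>\varrho$, and apply theorem 0.3 to $\mathcal F_G$. The section $f\in H^0(\mathcal F_G(d))$ lifts to $\lambda\in H^0(\mathcal E(d))$. Put $\mu:=\beta(\lambda,\cdot)$. By (0.3.1),
$$\mu(x)\bmod g=b(f,\pi x)=\pi x,\qquad \mu\alpha=g\,{}^t\lambda,$$
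so lemma 2.3 applies.

If $d\le\varrho$, then $m>\varrho$, and the previous case applies with $F$ and $G$ interchanged. Its sequence (1) is a resolution of $\mathcal F_G$ by a symmetric map $M'\colon\mathcal E^*\to\mathcal E$, where $\mathcal E:=\mathcal O(-d)\oplus\mathcal E'$. The surjection is induced by a row $\nu'=(-f,\mu')$ with $\nu'M'=(g,0)$. Now lemma 2.3 applies to $\alpha:=-M'$, $\mu:=-\nu'$ and the inclusion $\lambda$ of the summand $\mathcal O(-d)$. This proves the direct statement.

For the converse, let $\beta\colon\mathcal E\times\mathcal E\to\mathcal O(-d)$ be the symmetric form given by the adjugate of $\alpha$. The twist is correct because $\deg\det\alpha=m$. Put $\mu:=\beta(\lambda,\cdot)$. Expanding the determinant gives $f=-\beta(\lambda,\lambda)=-\mu\lambda$.

The row of signed maximal minors of the first map in (2) is $\pm(-g,\mu)$. By the Hilbert–Burch theorem (see [Ei], theorem 20.15), the surjection in (2) is locally a multiple of this row. The factor is a unit, since $C$ has codimension $2$. So we may take $(-g,\mu)$ as the surjection, and then (3) is exact with $\pi:=\mu\bmod g$.

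By Jacobi's identity the $2\times2$ minors of the adjugate are divisible by $g$. Hence
$$\mu(x)\mu(y)\equiv\beta(\lambda,\lambda)\,\beta(x,y)=-f\,\beta(x,y)\mod g.\tag{2.4}$$
Thus $\mathcal I_C^2\subseteq(f,g)\subseteq\mathcal I_C$, so $f$ and $g$ define a complete intersection with the same support as $C$. By (2.4), $-\beta$ lifts $b(\pi,\pi)$.

By lemma 2.1 it remains to see that $b$ is perfect. Its kernel is zero because $b(x,f)=x$. Working locally with matrices, any homomorphism $\mathcal F_G\to\mathcal O_G$ lifts to a row $\eta$ with $\eta\alpha=g\,{}^tx$ for some $x\in\mathcal E$. Multiplying by the adjugate and cancelling $g$ gives $\eta=\beta(x,\cdot)$. So the homomorphism is $b(-\pi x,\cdot)$. ∎

## 3. Self-linkage over non-closed fields

This section is not needed for the proof above. It shows that the hypotheses cannot be weakened. The obstruction is that of lemma 4.5 of [Ku]; for its analogue in codimension $3$ see [Wa1] and [E–P–W2].

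**Proposition 3.1.** *In the exceptional case, let $C$ be self-linked through $F$ and $G$. If there are exact sequences (1), (2), (3) with $\alpha$ symmetric, then $q$ is hyperbolic.*

*Proof.* Outside $C$ the cokernels in (1) and (3) are $\mathcal O_F$ and $\mathcal O_G$. After rescaling $f$ and $g$ we therefore have
$$g=\det\alpha,\qquad f=\gamma g+\det\left(\begin{smallmatrix}0&{}^t\lambda\\ \lambda&\alpha\end{smallmatrix}\right).$$
By (2.4) we can choose the surjection $\pi$ in (3) so that $b(\pi,\pi)$ lifts. By lemma 1.3 i), the image $W^a$ of $H^a(\mathcal E(\varrho))$ in $V^a$ is isotropic.

The cohomology sequence of (3) gives $W^a\cong\operatorname{coker}H^a(\alpha(\varrho))$ and $V^a/W^a\cong\ker H^{a+1}(\alpha(\varrho))$. As $\alpha$ is symmetric, these two maps are Serre dual to each other. Hence $\dim W^a=\frac12\dim V^a$. ∎

**Example 3.2.** In section 9 of [E–P–W1] there is a self-linked, locally Cohen–Macaulay threefold $C_1\subseteq\mathbb P^5_{\mathbb C}$ which falls in the exceptional case and violates (P). Let $f_1,g_1$ be the linking forms and $(\mathcal F_1,b_1)$ the quadratic sheaf on $\{g_1=0\}$. The form $q$ of $C_1$ has odd rank $r$. Let $C_2,f_2,g_2,\mathcal F_2,b_2$ be the images of these data under a general projectivity, so that $g_1$ and $g_2$ are coprime.

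Over the rational function field $k:=\mathbb C(\tau)$ we use Schwartau's liaison addition. Omitting twists, put
$$\mathcal I_C:=g_2\mathcal I_{C_1}+g_1\mathcal I_{C_2},\qquad g:=g_1g_2,\qquad f:=g_2f_1+\tau g_1f_2 .$$
The forms $f$ and $g$ are coprime and lie in $\mathcal I_C$, and $\mathcal F_G=g_2\mathcal F_1\oplus g_1\mathcal F_2$. So $\mathcal F_G$, and hence $\mathcal I_C$, has projective dimension at most $1$. Thus $C$ is locally Cohen–Macaulay of pure codimension $2$.

In $\mathcal O_G$ the product of the two summands is zero, and
$$(g_2x)(g_2y)=f\cdot g_2\,b_1(x,y),\qquad (g_1x)(g_1y)=f\cdot\tau^{-1}g_1\,b_2(x,y).$$
Every local homomorphism $\mathcal F_1\to\mathcal O_G$ takes values in $g_2\mathcal O_G\cong\mathcal O/(g_1)$, and likewise for $\mathcal F_2$. So $b$ is defined and perfect, and $C$ is self-linked by lemma 2.1.

Passing from $C_1$ to $C$ raises $d$, $m$ and $\varrho$ by $\deg g_1$. Hence we are in the exceptional case, and $q=q_1\perp\tau^{-1}q_2$, where $q_1,q_2$ are non-degenerate of rank $r$ and defined over $\mathbb C$. The rank of $q$ is even, so (P) holds. But its determinant is $\tau$ up to squares, whereas a hyperbolic form over $k$ has square determinant. By proposition 3.1 the conclusion of the Main Theorem fails for $C$, $F$, $G$.

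**Remark 3.3.** The cone over $C_1$ in $\mathbb P^6_{\mathbb C}$ is unmixed and self-linked. It is not Cohen–Macaulay at the vertex, because $H^2_*(\mathcal I_{C_1})\ne0$, and so it has no resolution (2). Thus the local Cohen–Macaulay hypothesis cannot be replaced by unmixedness.
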